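# An optimal volume growth criterion for the nonexplosion of relativistic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Franchi proved an integral test for the nonexplosion of relativistic diffusions on strongly causal Lorentzian manifolds, in terms of the volume of sub-Riemannian boxes in the frame bundle. We remove the causality assumption, and we replace the boxes by the sets that can be reached towards the future with bounded proper time and bounded fuel. We then prove that the test is optimal in every dimension $1+d\ge3$. Each growth rate that fails it bounds the volume growth of a complete, globally hyperbolic spacetime on which the basic relativistic diffusion explodes.

## 1. Introduction

Brownian motion on a complete Riemannian manifold lives forever as soon as the volume $V(r)$ of balls satisfies $\int^\infty r\,dr/\log V(r)=\infty$. This theorem is due to Grigor'yan, and rotationally symmetric manifolds show that it is sharp; see [11]. Analytic proofs of such results use weighted $L^2$ estimates, as in Gaffney [9] and Davies [5]. Probabilistic proofs use time reversal, as in Takeda [15] and Hsu and Qin [12]. Divergence-free drifts were treated by Takeda and Trutnau [16] and by Gim and Trutnau [10], under growth conditions on the drift along a given exhaustion function.

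In Lorentzian geometry the role of Brownian motion is played by the relativistic diffusions of Dudley [6] and of Franchi and Le Jan [7, 8], in which the noise acts on the velocity alone. Their lifetime was studied by Angst [1] in Robertson–Walker spacetimes, and Bailleul [2] gave sufficient conditions for explosion. The closest earlier work is that of Bailleul and Franchi [3], who obtained an analogue of Grigor'yan's test for a sub-Riemannian distance on the frame bundle. They assume that this distance is complete and that spacetime is strongly causal.

Their theorem raises two questions. The first concerns its hypotheses. The sub-Riemannian distance allows travel towards the past, so its completeness excludes a big bang, which the diffusion never meets. The second concerns the volume condition. The noise only sees the fibres of the unit tangent bundle, which are all copies of hyperbolic space, and the Riemannian counterexamples have no direct analogue. One could therefore hope that a much weaker volume condition, or none at all, would do.

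We answer the first question in Section 3. The criterion proved there needs no causality assumption and involves the future only. Balls are replaced by the sets that a rocket can reach with given proper time and fuel, the fuel being weighted by the diffusivity. Total acceleration is a familiar measure of fuel in relativity [4], and control costs are a familiar tool in Gaussian bounds for Kolmogorov operators [13]. The proof combines a weighted estimate of Gaffney–Davies type with Grigor'yan's dyadic iteration.

The second question is settled in Section 4. Grigor'yan's threshold is the exact one for the basic relativistic diffusion, in all dimensions, even among globally hyperbolic metrics on $\mathbb R^{1+d}$. In particular, completeness alone does not prevent explosion.

## 2. Relativistic diffusions

### 2.1. Geometrical setting

Let $(\mathbb M,g)$ be a smooth, connected, oriented and time-oriented Lorentzian manifold of dimension $1+d\ge3$ and signature $(+,-,\dots,-)$. Write $T^1\mathbb M$ for its future unit tangent bundle and $\mathbb{OM}$ for the bundle of direct, future-oriented orthonormal frames. The projection $\mathbb{OM}\to T^1\mathbb M$ has compact fibre $SO(d)$.

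The horizontal fields $H_0,\dots,H_d$ and the vertical fields $V_{ij}$, $0\le i<j\le d$, parallelize $\mathbb{OM}$. We denote them collectively by $Y_\iota$, and we measure small distances with the Riemannian metric that makes them orthonormal. The field $H_0$ generates the geodesic flow, and the $V_j:=V_{0j}$ generate boosts. Up to signs,
$$[V_i,V_j]=V_{ij},\qquad [V_j,H_0]=H_j,\qquad [V_j,H_j]=H_0. \tag{2.1}$$
Each $Y_\iota$ preserves the natural volume $\mathrm{Vol}$ of $\mathbb{OM}$, whose image in $T^1\mathbb M$ is a multiple of the Liouville measure.

Let $\nabla^v$ and $\Delta^v$ be the gradient and the Laplacian of the fibres of $T^1\mathbb M$. For a vector field $Z$ on $\mathbb M$, the momentum $P_Z(m,\dot m)=g(Z,\dot m)$ is the restriction of a linear form to a hyperboloid, so
$$\Delta^vP_Z=d\,P_Z,\qquad |\nabla^vP_Z|^2=P_Z^2-g(Z,Z). \tag{2.2}$$

### 2.2. Random dynamics

Let $\Theta\ge0$ be a smooth function on $T^1\mathbb M$, lifted to $\mathbb{OM}$. The $\Theta$-diffusion $(\Phi_s)_{s<\zeta}$ is the diffusion on $\mathbb{OM}$ with generator
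$$\mathcal G=H_0+\frac12\sum_{j=1}^dV_j(\Theta V_j).$$
It solves an Itô equation with locally Lipschitz coefficients, because $\sqrt\Theta$ is locally Lipschitz. On the event $\{\zeta<\infty\}$ it therefore leaves every compact set. We write $\tau_D$ for its exit time from a set $D$. The *basic relativistic diffusion* corresponds to $\Theta\equiv1$. Its projection on $T^1\mathbb M$ has generator $H_0+\frac12\Delta^v$.

Adding independent noises $\varepsilon Y_\iota\circ dW^\iota$ gives a diffusion $\Phi^\varepsilon$ with elliptic generator
$$\mathcal G^\varepsilon=\mathcal G+\frac{\varepsilon^2}2\sum_\iota Y_\iota^2 .$$
As $\varepsilon\to0$, $\Phi^\varepsilon$ converges to $\Phi$ in probability, uniformly on $[0,s\wedge\tau_D]$, for every $s$ and every relatively compact open set $D$.

**Lemma 1.** *For every $s>0$ and every Borel set $A$,*
$$\int\mathbb P_\Phi(s<\zeta,\ \Phi_s\in A)\,\mathrm{Vol}(d\Phi)\le\mathrm{Vol}(A).$$

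*Proof.* Kill $\Phi^\varepsilon$ on leaving a smooth relatively compact domain $O$. The adjoint of its semigroup is obtained by changing $H_0$ into $-H_0$, so it is sub-Markovian. Hence, for continuous $\varphi\ge0$,
$$\int_O\mathbb E_\Phi[\varphi(\Phi_s^\varepsilon);\,s<\tau^\varepsilon_O]\,\mathrm{Vol}(d\Phi)\le\int\varphi\,d\mathrm{Vol}.$$
Let $\varepsilon\to0$, using Fatou's lemma, and then let $O$ increase to $\mathbb{OM}$. ∎

## 3. A volume growth criterion without causality assumption

### 3.1. Reachable sets and main results

A *forward path* is an absolutely continuous path $\gamma:[0,1]\to\mathbb{OM}$ such that
$$\dot\gamma=\alpha H_0+\sqrt\Theta\sum_{j=1}^dh_jV_j,\qquad\alpha\ge0, \tag{3.1}$$
with integrable controls $\alpha$ and $h$. Its *duration* is $\int\alpha$ and its *fuel* is $\int|h|$.

For an open set $U$, let $\mathcal R_U(T,r)$ be the set of endpoints of the forward paths that start in $U$ and have duration at most $T$ and fuel at most $r$. This set is open, since fixed controls generate a local homeomorphism. It contains all the intermediate points of these paths.

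**Future completeness hypothesis (F).** *The sets $\mathcal R_U(T,r)$ are relatively compact for all $T$ and $r$.*

**Theorem 2.** *Let $U\subset\mathbb{OM}$ be a nonempty open set satisfying (F). Suppose that, for every $T>0$,*
$$\int^\infty\frac{r\,dr}{\log\big(2+\mathrm{Vol}\,\mathcal R_U(T,r)\big)}=\infty. \tag{3.2}$$
*Then the $\Theta$-diffusion started from any point of $U$ almost surely has an infinite lifetime.*

To compare with [3], consider the paths with $\dot\gamma=\alpha H_0+\sum h_jV_j$, where $\alpha$ may have either sign, and give them the length $\int(\alpha^2+|h|^2)^{1/2}$. Let $\mathcal D$ be the resulting distance from a reference frame $\Phi_{\rm ref}$. It is finite and continuous by (2.1) and Chow's theorem. Set $B_r=\{\mathcal D\le r\}$ and $\Theta_r=\sup_{B_r}\Theta$.

**Completeness hypothesis (H).** *The boxes $B_r$ are compact.*

The main theorem of [3, Section 5.1.2] gives nonexplosion under (H), strong causality, and the divergence of $\int^\infty r\,dr/(\Theta_r\log(\Theta_r\mathrm{Vol}(B_r)))$. It is contained in the following statement.

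**Corollary 3.** *On any Lorentzian manifold satisfying (H) and*
$$\int^\infty\frac{r\,dr}{\Theta_r\log\mathrm{Vol}(B_r)}=\infty, \tag{3.3}$$
*the $\Theta$-diffusion almost surely has an infinite lifetime, from every starting point.*

Theorem 2 also applies where (H) fails. Consider for example the Einstein–de Sitter metric $dt^2-t^{4/3}|dx|^2$ on $\{t>0\}$, with $\Theta$ bounded and $U$ relatively compact. Hypothesis (H) fails because of the big bang. On the other hand, $\dot t$ does not increase along geodesics and $|\nabla^v\log\dot t|\le1$. So (F) holds and $\log\mathrm{Vol}\,\mathcal R_U(T,r)=O(r)$.

The next result shows that the integral test cannot be weakened.

**Theorem 4.** *Let $d\ge2$, and let $v:(0,\infty)\to(0,\infty)$ be nondecreasing, with*
$$\int^\infty\frac{r\,dr}{v(r)}<\infty .$$
*There is a smooth globally hyperbolic metric on $\mathbb R^{1+d}$ with the following properties:*

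1. *it satisfies (H);*
2. *$\log\mathrm{Vol}(B_r)\le v(r)$ for all large $r$;*
3. *its basic relativistic diffusion, started from $\Phi_{\rm ref}$, explodes with positive probability.*

So, for a nondecreasing $v$, hypothesis (H) and the bound $\log\mathrm{Vol}(B_r)\le v(r)$ force the nonexplosion of the basic diffusion *if and only if* $\int^\infty r\,dr/v(r)=\infty$. When $\Theta\equiv1$ and $U=\{\mathcal D<1\}$ we have $\mathcal R_U(T,r)\subset B_{1+T+r}$. Applying Theorem 4 to $v(\cdot/2)$ thus shows that (3.2) is optimal as well.

### 3.2. Exit times

The following estimate takes the place of the reflected process used in [3]. As in that paper, we regularize a control distance by allowing the missing directions at a high price.

**Proposition 5.** *Let $W$ be open and $s,r>0$, and suppose that $D=\mathcal R_W(16s,r)$ is relatively compact. Then*
$$\int_W\mathbb P_\Phi(\tau_D\le s)\,\mathrm{Vol}(d\Phi)\le\frac{\mathrm{Vol}(D)}{2\sinh\big(r^2/(32s)\big)}.$$

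*Proof.* It suffices to bound the integral over a compact set $K\subset W$. Put $\lambda=r/(16s)$.

• *A cost function.* Add to (3.1) an error term $\sum e_\iota Y_\iota$. For $\Lambda>0$, let $F(\Phi)$ be the infimum of $\int(\lambda\alpha+|h|+\Lambda|e|)$ over such paths from $K$ to $\Phi$. Then $F$ is Lipschitz and vanishes on $K$. Extending paths by short integral curves shows that, almost everywhere,
$$H_0F\le\lambda,\qquad\Theta\sum_j(V_jF)^2\le1,\qquad\sum_\iota(Y_\iota F)^2\le\Lambda^2. \tag{3.4}$$

Let $O$ be the open $1/\Lambda$-neighbourhood of $\{F<r\}$. We claim that $\overline O\subset D$ when $\Lambda$ is large. A point of $\overline O$ is the endpoint of a path $\gamma$ from $K$ with
$$\int\alpha\le16s,\qquad\int|h|\le r,\qquad\int|e|\le(r+2)/\Lambda .$$
The path with the same origin and controls $(\alpha,h,0)$ stays in the compact set $\overline D$. By Gronwall's lemma, $\gamma$ stays within distance $O(1/\Lambda)$ of it, uniformly in the controls. Now solve the equation with controls $(\alpha,h,0)$ backwards from the endpoint of $\gamma$. By Gronwall's lemma again, this gives a forward path whose origin is within $O(1/\Lambda)$ of $K$, hence in $W$. The claim follows, and we fix such a $\Lambda$.

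• *A weighted estimate.* Take $\varepsilon\le1/\Lambda$ and set
$$\varphi(\Phi)=\mathbb E_\Phi\big[e^{-8\lambda^2\tau_O^\varepsilon}\big],\qquad\chi=\big(e^{\lambda(r-F)}-1\big)^+ .$$
By ellipticity, $\varphi$ is smooth in $O$ and satisfies $\mathcal G^\varepsilon\varphi=8\lambda^2\varphi$ there. The function $\chi$ is Lipschitz, with compact support in $O$. Multiply the equation by $\chi^2\varphi$, integrate by parts against $\mathrm{Vol}$ and complete the squares. With (3.4), this gives
$$
\begin{aligned}
8\lambda^2\int\chi^2\varphi^2&\le\int\varphi^2\Big(-\chi H_0\chi+\frac\Theta2\sum_j(V_j\chi)^2+\frac{\varepsilon^2}2\sum_\iota(Y_\iota\chi)^2\Big)\\
&\le2\lambda^2\int_{\{F<r\}}(\chi+1)^2\varphi^2\ \le\ 4\lambda^2\int\chi^2\varphi^2+4\lambda^2\,\mathrm{Vol}(D).
\end{aligned}
$$
Thus $\int\chi^2\varphi^2\le\mathrm{Vol}(D)$. Since $\chi=e^{\lambda r}-1$ on $K$, the Markov and Cauchy–Schwarz inequalities yield
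$$\int_K\mathbb P_\Phi(\tau^\varepsilon_O\le s)\,\mathrm{Vol}(d\Phi)\le e^{8\lambda^2s}\int_K\varphi\le\frac{e^{8\lambda^2s}\,\mathrm{Vol}(D)}{e^{\lambda r}-1}=\frac{\mathrm{Vol}(D)}{2\sinh(r^2/(32s))}.$$
As $\overline O\subset D$, we have $\mathbb P_\Phi(\tau_D\le s)\le\liminf_{\varepsilon\to0}\mathbb P_\Phi(\tau_O^\varepsilon\le s)$. Fatou's lemma concludes the proof. ∎

### 3.3. Proof of the criterion

*Proof of Theorem 2.* • *Almost every starting point.* Fix $S>0$, and put
$$\mathsf V_n=2+\mathrm{Vol}\,\mathcal R_U(16S,2^{n+1}),\qquad\bar s_n=\frac{4^n}{32(n+\log\mathsf V_n)}.$$
The series $\sum\bar s_n$ diverges. This is clear if $\log\mathsf V_n\le n$ infinitely often, and otherwise it follows from (3.2). Given $n_0\ge1$, we can therefore choose $s_n\in(0,\bar s_n]$, for $n_0\le n\le n_1$, with sum $S$. Define
$$W_{n_0}=U,\qquad W_{n+1}=\mathcal R_{W_n}(16s_n,2^n)\subset\mathcal R_U(16S,2^{n+1}).$$

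Start the diffusion under $\mathbf 1_U\mathrm{Vol}$, and cut $[0,S]$ into consecutive intervals of lengths $s_n$. Consider the paths that lie in $W_n$ at the beginning of the interval of index $n$ and leave $W_{n+1}$ during that interval. By the Markov property, Lemma 1 and Proposition 5, their measure is at most
$$\frac{\mathsf V_n}{2\sinh(n+\log\mathsf V_n)}\le2e^{-n}.$$
Any path that explodes by time $S$ is of this kind for some $n$. Hence
$$\int_U\mathbb P_\Phi(\zeta\le S)\,\mathrm{Vol}(d\Phi)\le2\sum_{n\ge n_0}e^{-n}.$$
Since $n_0$ and $S$ are arbitrary, $q(\Phi):=\mathbb P_\Phi(\zeta<\infty)$ vanishes almost everywhere in $U$.

• *Every starting point.* Each set $\mathcal R_U(T,0)$ satisfies the assumptions made on $U$. So $q=0$ almost everywhere in the open set $U'=\bigcup_T\mathcal R_U(T,0)$.

Let $\Phi\in U'$ with $\Theta(\Phi)>0$, and let $O\subset U'$ be a small neighbourhood of $\Phi$ on which $\Theta>0$. By (2.1), the diffusion fields, together with their iterated brackets with one another and with the drift, span the tangent space at $\Phi$. By Hörmander's theorem [14, Section 2.3], the diffusion killed outside $O$ has an absolutely continuous law at each time $s>0$. Hence $q(\Phi)\le\mathbb P_\Phi(\tau_O\le s)$, and letting $s\to0$ gives $q(\Phi)=0$.

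It remains to handle the zeros of $\Theta$, where $\mathcal G$ need not be hypoelliptic. Start from any $\Phi\in U$. Since $d\Theta=0$ wherever $\Theta=0$, the diffusion follows the geodesic flow until it first enters $\{\Theta>0\}$. The forward orbit of $\Phi$ under that flow is complete by (F), and it stays in $U'$. So either the diffusion follows this orbit forever, or it lies in the open set $U'\cap\{\Theta>0\}$ at some rational time. In the second case the Markov property gives $\zeta=\infty$. ∎

*Proof of Corollary 3.* If $\Theta\equiv0$, the result follows at once from (H). Otherwise choose $r_0$ so large that $\Theta_{r_0}>0$, that $\mathrm{Vol}(B_{r_0})\ge3$, and that $U=\{\mathcal D<r_0\}$ contains the starting point. Set
$$\psi(\rho)=\int_{r_0}^\rho\Theta_u^{-1/2}\,du .$$
Since $\psi\psi'\ge(\rho-r_0)/\Theta_\rho$, condition (3.3) gives
$$\int^\infty\frac{\psi(\rho)\psi'(\rho)\,d\rho}{\log\mathrm{Vol}(B_\rho)}=\infty,$$
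and in particular $\psi(\infty)=\infty$. Along a forward path, the derivative of $\psi(\mathcal D\vee r_0)$ is at most $\alpha\Theta_{r_0}^{-1/2}+|h|$. Therefore $\mathcal R_U(T,r)\subset B_\rho$, where $\psi(\rho)=r+T\Theta_{r_0}^{-1/2}$. This gives (F), and the change of variable from $\rho$ to $r$ gives (3.2). ∎

## 4. Optimality of the criterion

### 4.1. The main ingredients

We first describe the construction informally. The particle travels along a $z$-axis at nearly the speed of light. Time is divided into eras, and the $j$th era consists of $N_j$ steps.

During a step, the noise acts for a proper time of order $N_j^{-2}$ and changes the transverse velocity by about $1/N_j$. A contraction of the transverse directions turns this small velocity into a delay along the $z$-axis. A doubling of the transverse scale then damps the velocity. The conformal factor is so small during these last two operations that they take almost no proper time.

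The diffusion thus accumulates a definite delay over era $j$, in a proper time of order $1/N_j$. A controlled particle must pay about $1/N_j$ per step to obtain the same delay, which amounts to a constant per era. If it does not pay, it arrives early at a checkpoint, where it ages. It could also fall behind by reducing its longitudinal momentum once and for all, and one potential barrier per era rules this out.

The box $B_r$ therefore meets only $O(r)$ eras, while each step multiplies the volume by a bounded factor. Explosion occurs when $\sum1/N_j$ is finite and small enough.

### 4.2. The spacetime

In this section $C$ denotes constants that depend only on $d$. For a standard Brownian motion $w$, set
$$\delta_1=\mathbb P\Big(\min_{1/4\le u\le12}w_u\ge2\Big)>0,\qquad\delta=\delta_1/480 .$$
Let $(N_j)_{j\ge1}$ be a nondecreasing sequence of positive integers such that $\eta:=\sum_j1/N_j$ is small, in terms of $d$ only. Note that $N_j\ge1/\eta$ and that $N_j/j\to\infty$. Define
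$$T_0=1,\qquad L_j=e^{N_j}T_{j-1},\qquad T_j=T_{j-1}+(N_j+1)L_j,\qquad\beta_j=\frac1{N_j^2T_j}.$$

Cut the $j$th *era* $(T_{j-1},T_j]$ into $N_j+1$ half-open intervals of length $L_j$. The first $N_j$ are its *steps* and the last one is its *checkpoint*. Inside the first third of each step, choose an interval of length $N_j^{-2}$, called its *window*.

Number all the steps consecutively by $n=1,2,\dots$. Let $\bar f$ be the nondecreasing function that equals $1$ on $(-\infty,1]$, equals $2^n$ on step $n$, and keeps its previous value on each checkpoint. Choose smooth functions as follows.

**(i)** The function $f(t)$ satisfies $\bar f/N_j\le f\le\bar f$ on era $j$. It equals $\bar f$ on $(-\infty,1]$, on the windows and on the checkpoints. It equals $\bar f/N_j$ on the middle third of each step of era $j$.

**(ii)** The function $\omega(t)\in(0,1]$ equals $1$ on the windows and is at least $\beta_j$ on $(-\infty,T_j]$. Its integral over each step or checkpoint of era $j$ is at most $3N_j^{-2}$.

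**(iii)** The function $b(z)\in(0,1]$ equals $\beta_1$ on $(-\infty,2T_1-1]$. For each $j\ge1$:

- on $[2T_j-1,2T_j+1]$ it is at least $\beta_j$, its integral is at most $N_j^{-2}$, and $b(2T_j)=1$;
- on $[2T_j+1,2T_j+2]$ it decreases from $\beta_j$ to $\beta_{j+1}$;
- on $[2T_j+2,2T_{j+1}-1]$ it equals $\beta_{j+1}$.

**(iv)** The function $\xi_j(t)\in[0,1]$ is supported in the $j$th checkpoint and equals $1$ on its middle third.

These choices are possible because $\beta_jL_j\le N_j^{-2}$ and $2\beta_j<N_j^{-2}$. On $\mathbb R^{1+d}$, with coordinates $(t,z,x)\in\mathbb R\times\mathbb R\times\mathbb R^{d-1}$, set
$$g=\Omega^2\big(dt^2-dz^2-f(t)^2|dx|^2\big),\qquad\Omega^2=a(t,z)+b(z), \tag{4.1}$$
where
$$a(t,z)=\omega(t)+\sum_{j\ge1}\frac{\xi_j(t)}{1+e^{(1-\delta)T_j-z}} .$$
Causal curves satisfy $|dz|\le|dt|$ and $|dx|\le|dt|/f(t)$. So the slices of constant $t$ are Cauchy hypersurfaces, and $g$ is globally hyperbolic. We also have
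$$a\le2,\qquad|\partial_za|\le a,\qquad\Omega^2\ge\beta_j\ \text{ if }t\le T_j\text{ or }z\le2T_j+1. \tag{4.2}$$

On $T^1\mathbb M$, introduce
$$E=\Omega^2\dot t,\qquad k=\Omega^2\dot z,\qquad p=\Omega^2f^2\dot x,\qquad\kappa=\sqrt{k^2+b(z)}.$$
Then $(t,z,x,k,p)$ are global coordinates, and
$$E^2=a+\kappa^2+|p|^2/f^2. \tag{4.3}$$
The geodesic equations give $H_0p=0$ and $H_0k=-\partial_z(\Omega^2)/(2\Omega^2)$. Hence $H_0(\kappa^2)=-k\,\partial_za/\Omega^2$, in which the barriers no longer appear. With (2.2) and (4.2), we obtain for every unit vector $e\in\mathbb R^{d-1}$
$$|H_0\kappa|\le\tfrac12,\qquad|\nabla^v\kappa|\le\kappa+2,\qquad|\nabla^v(e\cdot p)|^2=(e\cdot p)^2+\Omega^2f^2. \tag{4.4}$$
We take for $\Phi_{\rm ref}$ a frame with $t=1$, $z=0$, $x=0$, $p=0$, $\kappa=2$ and $k>0$.

### 4.3. Explosion of the diffusion

**Proposition 6.** *If $\eta$ is small enough, the basic relativistic diffusion of (4.1), started from $\Phi_{\rm ref}$, explodes with positive probability.*

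*Proof.* Suppose that $\zeta=\infty$ almost surely. Call a step of era $j$ *good* if $|p|\ge\bar f/N_j$ during the whole crossing of its middle third. Let $S$ be the first time at which one of the following occurs:

- (a) $\kappa^2\notin(2,9)$;
- (b) $|p|\ge\bar f(t)$;
- (c) the process enters the checkpoint of an era $j$ that had fewer than $\delta_1N_j/2$ good steps.

We show that $S$ is bounded, and yet that (a), (b) and (c) together have probability less than $1$.

• *The time $S$ is bounded.* Before $S$ we have $1\le k\le3$. In era $j$ we also have $1\le E\le2N_j$, so $dz/dt=k/E$ lies in $[1/(2N_j),1)$. In particular $t-z$ is positive and increasing.

In the middle third of a good step we have $|p|/f\ge1$, so $k/E\le3/\sqrt{10}<19/20$. Thus $t-z$ gains at least $L_j/60$ in each good step. Since $T_j\le2N_jL_j$, it follows that on checkpoint $j$, before $S$,
$$t-z\ge\delta_1N_jL_j/120\ge2\delta T_j .$$
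There $z\le(1-2\delta)T_j$, so $a\le\omega+e^{-\delta T_j}$. Proper time is given by $ds=\Omega^2dt/E=\Omega^2dz/k$. Hence
$$S\le\int_1^\infty\omega\,dt+\int_0^\infty b\,dz+\sum_jL_je^{-\delta T_j}\le C\eta. \tag{4.5}$$

• *Events (a) and (b).* By (2.2) and (4.4), the drifts of $(\kappa^2-4)^2$ and $|p|^2$ before $S$ are at most $C$ and $C\bar f(t)^2$ respectively. The process $\bar f(t_s)$ is nondecreasing. So Itô's formula and (4.5) give
$$\mathbb E\big[(\kappa_S^2-4)^2\big]+\mathbb E\big[|p_S|^2/\bar f(t_S)^2\big]\le C\eta .$$
The probability that (a) or (b) occurs at time $S$ is therefore at most $C\eta$.

• *Event (c).* Consider a step $n$ of era $j$ other than the first one. During this step, and before $S$,
$$2T_{j-1}+2\le L_j/(2N_j)\le z\le T_j .$$
So $\Omega^2=\omega+\beta_j\le2$, and the step lasts a proper time at most $4N_j^{-2}$. In its window we have $\Omega^2\ge1$ and $E\le4$, so the window lasts at least $N_j^{-2}/4$.

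Let $X=2^{-n}p_1$, where $p_1$ is the first component of $p$. By (2.2), $X$ has drift $\frac d2X$, whose total contribution over the step is at most $2dN_j^{-2}\le1/N_j$ in absolute value. By (4.4), its bracket grows at rate $X^2+4^{-n}\Omega^2f^2$. This rate is at most $3$ throughout the step and at least $1$ in the window.

Let $M$ be the martingale part of $X$, counted from the entrance into the window. While the process is in the middle third of the step, and before $S$, we thus have
$$\tfrac14N_j^{-2}\le\langle M\rangle\le12N_j^{-2}.$$
Write $M$ as a time-changed Brownian motion. With conditional probability $\delta_1$, this Brownian motion has modulus at least $2/N_j$ on the whole of the above range, with the sign that $X$ had at the entrance into the window. In that case $|X|\ge1/N_j$ in the middle third, up to time $S$.

Let $I_n=1$ if step $n$ is good or if $S$ occurs before the end of its middle third, and let $I_n=0$ otherwise. We have shown that $I_n$ has conditional expectation at least $\delta_1$ given the past of the step. If (c) occurs at time $S$ in era $j$, the sum of these $N_j-1$ variables is less than $\delta_1N_j/2$. By Chebyshev's inequality for the martingale of their centred sums, this has probability at most $C/N_j$.

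Summing over $j$, we obtain $\mathbb P(S<\infty)\le C\eta$. For small $\eta$ this contradicts (4.5). ∎

### 4.4. Estimates of the sub-Riemannian boxes

Consider a path $u\mapsto\gamma(u)$ issued from $\Phi_{\rm ref}$, with $\dot\gamma=\alpha H_0+\sum h_jV_j$ and $\alpha$ of either sign. Define its *cost* $\mathsf c$ and a signed parameter $\sigma$ by
$$d\mathsf c=(|\alpha|+|h|)\,du,\qquad d\sigma=\Omega^{-2}\alpha\,du .$$
Every point of $B_r$ is the endpoint of such a path of cost at most $2r$. Along the path,
$$dt=E\,d\sigma,\qquad dz=k\,d\sigma,\qquad dx=f^{-2}p\,d\sigma,\qquad\Omega^2|d\sigma|\le d\mathsf c, \tag{4.6}$$
and, by (4.4),
$$|d\kappa|\le(\kappa+2)\,d\mathsf c,\qquad|dp|\le\big(|p|+2\bar f(t)\big)\,d\mathsf c. \tag{4.7}$$
So, as long as the cost is at most $R$ and the path has stayed in $\{t\le T_i\}$,
$$\kappa+2\le4e^R,\qquad|p|\le2e^R\bar f(T_i). \tag{4.8}$$
Let $u_i$ be the first parameter at which $t=T_i$, and put $\varepsilon_0=\delta/50$.

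**Proposition 7.** *The following holds for all sufficiently large $j$. If $\gamma$ reaches $\{t=T_j\}$ and its cost up to $u_j$ is at most $j$, then its cost on $[u_{j-2},u_j]$ is at least $\varepsilon_0$.*

*Proof.* Suppose that the cost on $[u_{j-2},u_j]$ is less than $\varepsilon_0$. All the $o(\cdot)$ below refer to $j\to\infty$ and are uniform in $\gamma$. We use repeatedly that $N_j/j\to\infty$.

• *The path is late at the checkpoints.* Let $i\in\{j-1,j\}$. Between $u_{i-1}$ and $u_i$, the path crosses the middle third of checkpoint $i$. There $E\le5e^j$, by (4.3) and (4.8), so the crossing has $\int|d\sigma|\ge L_i/(15e^j)$. By (4.6), at some parameter $u_i^*$ of this crossing,
$$\Omega^2\le15e^j/L_i<\beta_{i-1}.$$
The last inequality holds for large $j$ because $L_i\beta_{i-1}=e^{N_i}/N_{i-1}^2$. Now $a\ge1/2$ in this middle third wherever $z\ge(1-\delta)T_i$. Together with (4.2), this gives
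$$2T_{i-1}+1<z(u_i^*)<(1-\delta)T_i. \tag{4.9}$$

• *The path crosses a barrier.* From now on we work on $\mathcal J=[u_{j-1}^*,u_j^*]$. By (4.9), the path meets $\{z=2T_{j-1}\}$ on this interval, and there $\kappa\ge\sqrt b=1$. By (4.7), $\kappa+2\ge3e^{-\varepsilon_0}$ on $\mathcal J$, so $\kappa\ge1/2$ on $\mathcal J$.

• *An almost conserved quantity.* Define
$$G(t,\kappa,p)=\int_{t\vee T_{j-1}}^{T_j}\Big(1+\frac{|p|^2}{\kappa^2f(t')^2}\Big)^{-1/2}dt'\ \in[0,T_j].$$
This is essentially the distance that a free particle still covers before the era ends. The function $\phi(y)=(1+y^2)^{-1/2}$ satisfies $|\phi'|\le1$ and $|y\phi'|\le1$. Since $\bar f$ doubles at each step,
$$\bar f(t)\int_{t\vee T_{j-1}}^{T_j}\frac{dt'}{f(t')}\le2N_jL_j+L_j\le2T_j .$$
For $\kappa\ge1/2$ it follows that
$$(\kappa+2)|\partial_\kappa G|\le5T_j,\qquad\big(|p|+2\bar f(t)\big)|\partial_pG|\le9T_j .$$
By (4.7), the variations of $\kappa$ and $p$ along $\mathcal J$ change $G$ by at most $14\varepsilon_0T_j$.

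For $t>T_{j-1}$ we have $\partial_tG\,dt=-(\kappa E/E_0)\,d\sigma$, where $E_0=\sqrt{E^2-a}\ge\kappa$. Moreover,
$$0\le\frac{\kappa E}{E_0}-\kappa\le\frac a{2\kappa}\le a,\qquad0\le\kappa-|k|\le\frac b\kappa\le2b .$$
So $\partial_tG\,dt$ differs from $-\mathbf 1_{\{t>T_{j-1}\}}|k|\,d\sigma$ by at most $2\,d\mathsf c$.

Put $z_*=2T_{j-1}+1$. By (4.2), (4.6) and (4.8), the integral of $|k|\,|d\sigma|$ over the part of $\mathcal J$ where $t\le T_{j-1}$ or $z\le z_*$ is at most $4e^j/\beta_{j-1}=o(T_j)$. Up to this error, we may replace $\mathbf 1_{\{t>T_{j-1}\}}$ by $\mathbf 1_{\{z>z_*\}}$. Altogether, for $u\in\mathcal J$ and $j$ large,
$$\Big|G(u_{j-1}^*)-G(u)-\int_{u^*_{j-1}}^u\mathbf 1_{\{z>z_*\}}|k|\,d\sigma\Big|\le16\varepsilon_0T_j+o(T_j)\le\frac\delta2T_j. \tag{4.10}$$

• *The path is early.* In the region $z_*\le z\le\frac32T_j$ we have $b\le\beta_{j-1}<1/4\le\kappa^2$, so $k$ does not vanish. On each excursion of $z$ above $z_*$ that stays in this region, $|k|\,d\sigma=\pm dz$ with a constant sign. Completed excursions therefore contribute nothing to the integral in (4.10). Since $z(u_{j-1}^*)<z_*$, this integral has modulus $(z(u)-z_*)^+$, as long as $z$ has not reached $\frac32T_j$.

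As $0\le G\le T_j$, estimate (4.10) then gives $z(u)\le z_*+(1+\delta/2)T_j<\frac32T_j$. So $z$ never reaches $\frac32T_j$ on $\mathcal J$, and (4.10) yields
$$z(u_j^*)\ge G(u_{j-1}^*)-G(u_j^*)-\frac\delta2T_j. \tag{4.11}$$

We have $G(u_j^*)\le L_j=o(T_j)$. At $u_{j-1}^*$, estimate (4.8) gives $|p|\le2e^j\bar f(T_{j-1})$. So, for $t'$ in the $l$th step of era $j$,
$$\frac{|p|}{\kappa f(t')}\le4e^jN_j2^{-l}.$$
This is at most $1/N_j$ for all but $o(N_j)$ values of $l$. Hence $G(u_{j-1}^*)=(1-o(1))T_j$. Now (4.11) gives $z(u_j^*)\ge(1-\delta/2-o(1))T_j$, which contradicts (4.9). ∎

**Proposition 8.** *The metric (4.1) satisfies (H). There is a constant $C_*\ge1$, depending only on $d$, such that for all large $r$*
$$\log\mathrm{Vol}(B_r)\le C_*\sum_{j\le C_*r}N_j .$$

*Proof.* Let $r$ be large and put $J=\lceil10r/\varepsilon_0\rceil$. Suppose that a path of cost at most $2r$ reaches $\{t=T_J\}$. Proposition 7 applies to every $j\in[J/2,J]$, and it provides at least $J/4$ nonoverlapping intervals of cost at least $\varepsilon_0$. This is impossible, because $\varepsilon_0J/4>2r$. So all paths of cost at most $2r$ stay in $\{t<T_J\}$.

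Put $\Sigma=N_1+\dots+N_J$, so that $\Sigma\ge r$. We have $\bar f(T_J)=2^\Sigma$ and $T_J\le e^{2\Sigma}$. On $\{t\le T_J\}$ we also have $1/f\le N_J$ and $\Omega^2\ge\beta_J\ge e^{-4\Sigma}$. By (4.8) and (4.3), the quantities $|k|$, $|p|$ and $E$ are at most $e^{C\Sigma}$ along our paths. By (4.6), so are $|t|$, $|z|$ and $|x|$.

The closed set $B_r$ thus projects to a bounded set in the coordinates $(t,z,x,k,p)$, and it is compact. In these coordinates the Liouville measure has density $\Omega^2/E\le\Omega\le2$. Hence $\log\mathrm{Vol}(B_r)\le C\Sigma$. ∎

### 4.5. Choice of the parameters

*Proof of Theorem 4.* Since $v$ is nondecreasing, the convergence of $\int^\infty r\,dr/v(r)$ implies that
$$\frac{v(r)}{r^2}\to\infty\qquad\text{and}\qquad\sum_{m\ge0}\frac{4^m}{v(2^m/C_*)}<\infty .$$
Define the positive nondecreasing function
$$\nu(R)=\inf_{R'\ge R}\frac{v(R'/C_*)}{2C_*R'} .$$
For $2^l\le j<2^{l+1}$ we have $1/\nu(j)\le\sum_{m\ge l}C_*2^{m+2}/v(2^m/C_*)$. Therefore
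$$\sum_{j\ge1}\frac1{\nu(j)}\le8C_*\sum_{m\ge0}\frac{4^m}{v(2^m/C_*)}<\infty .$$

Take $N_j=N_0+\lceil\nu(j)\rceil$. By dominated convergence, we can choose the integer $N_0$ so that $\eta=\sum1/N_j$ is as small as required. The metric (4.1) is globally hyperbolic, and its basic diffusion explodes with positive probability by Proposition 6. By Proposition 8 it satisfies (H), and for large $r$
$$\log\mathrm{Vol}(B_r)\le C_*^2r\big(\nu(C_*r)+N_0+1\big)\le\frac{v(r)}2+C_*^2(N_0+1)r\le v(r).\qquad∎$$

**Remark 9.** A timelike curve with bounded acceleration and finite proper time has a lift of finite sub-Riemannian length. The spacetimes of Theorem 4 are therefore complete for such curves, and in particular timelike geodesically complete. They are not b-complete, since b-completeness prevents the explosion of the basic diffusion [3, Section 4]. Hypothesis (H) is thus strictly weaker than b-completeness. We make no claim about energy conditions for these metrics, and we do not know whether such conditions allow a larger volume growth.

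## References

[1] J. Angst, Asymptotic behavior of a relativistic diffusion in Robertson–Walker space-times, arXiv:1405.0142.

[2] I. Bailleul, A probabilistic view on singularities, *J. Math. Phys.* **52** (2011); arXiv:1009.4865.

[3] I. Bailleul and J. Franchi, Nonexplosion criteria for relativistic diffusions, *Ann. Probab.* **40** (2012), 2168–2196.

[4] S. K. Chakrabarti, R. Geroch and C. Liang, Timelike curves of limited acceleration in general relativity, *J. Math. Phys.* **24** (1983), 597–598.

[5] E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, *J. Anal. Math.* **58** (1992), 99–119.

[6] R. M. Dudley, Lorentz-invariant Markov processes in relativistic phase space, *Ark. Mat.* **6** (1966), 241–268.

[7] J. Franchi and Y. Le Jan, Relativistic diffusions and Schwarzschild geometry, *Comm. Pure Appl. Math.* **60** (2007), 187–251.

[8] J. Franchi and Y. Le Jan, Curvature diffusions in general relativity, *Comm. Math. Phys.* **307** (2011), 351–382.

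[9] M. P. Gaffney, The conservation property of the heat equation on Riemannian manifolds, *Comm. Pure Appl. Math.* **12** (1959), 1–11.

[10] M. Gim and G. Trutnau, Conservativeness criteria for generalized Dirichlet forms, arXiv:1605.04846.

[11] A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, *Bull. Amer. Math. Soc.* **36** (1999), 135–249.

[12] E. P. Hsu and G. Qin, Volume growth and escape rate of Brownian motion on a complete Riemannian manifold, *Ann. Probab.* **38** (2010), 1570–1582.

[13] A. Lanconelli, A. Pascucci and S. Polidoro, Gaussian lower bounds for non-homogeneous Kolmogorov equations with measurable coefficients, arXiv:1704.07307.

[14] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[15] M. Takeda, On a martingale method for symmetric diffusion processes and its applications, *Osaka J. Math.* **26** (1989), 605–623.

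[16] M. Takeda and G. Trutnau, Conservativeness of non-symmetric diffusion processes generated by perturbed divergence forms, arXiv:1007.3900.
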